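\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vol}{\sigma^{n}_{\mathcal R}}
\newcommand{\area}{\sigma^{n-1}_{\mathcal R}}
\newcommand{\per}{\sigma^{n-1}_{H}}
\newcommand{\PH}{\mathcal{P}_{H}}
\newcommand{\MH}{\mathcal{H}_{H}}
\newcommand{\divH}{\operatorname{div}_{H}}
\newcommand{\LL}{\mathbin{\lrcorner}}

\title{Stable $H$-minimal hypersurfaces and right-invariant vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
{\small
We give a short calibration proof that a non-characteristic $H$-minimal
hypersurface of a $k$-step Carnot group is stable whenever it is transversal to
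a right-invariant vector field. This yields Montefalcone's stability criterion
for every central direction, hence in full for groups of step $2$, with no use
of variational formulae. For non-central directions the criterion is false in
general: we exhibit a counterexample in each step $k\geq 3$.

\smallskip
\noindent\textsc{Key words and phrases:} Carnot groups; $H$-minimal
hypersurfaces; stability; calibrations; Engel group.

\noindent\textsc{Mathematics Subject Classification:} 49Q05, 53C17, 22E25.
}

\tableofcontents

\section{Introduction}

A minimal hypersurface of a Riemannian manifold is called stable if the 2nd
variation of its area is non-negative for all compactly supported deformations.
There are two classical ways of checking this property. One can compute the
Jacobi operator and find a positive function in its kernel; see Fischer-Colbrie
and Schoen \cite{FCS}. Or one can compare areas directly by means of a closed
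differential form, that is, a calibration; see Harvey and Lawson \cite{HL}.

In a Carnot group $\GG$ the role of area is played by the $H$-perimeter $\per$,
and the first method was carried out by Montefalcone \cite{M}. Let
$X_1,\dots,X_n$ be a graded orthonormal left-invariant frame whose first $h$
elements span the horizontal bundle $H$. For a hypersurface $S$ with unit normal
$\nu$, set $\varpi_\alpha:=\langle X_\alpha,\nu\rangle/|\PH\nu|$ for
$\alpha\in I_V:=\{h+1,\dots,n\}$. The main theorem of \cite{M} (Theorems 1.1 and
6.5; here and below we refer to the arXiv version) is the following assertion.

\begin{itemize}
\item[(M)] \emph{If $S\subset\GG$ is $H$-minimal of class $C^3$ and
$\varpi_\alpha$ has a strict sign on $S$ for some $\alpha\in I_V$, then all
non-characteristic domains of $S$ are stable.}
\end{itemize}

The argument in \cite{M} goes through horizontal integration by parts, curvature
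identities for adapted frames, the 1st and 2nd variation formulae, and a Jacobi
equation for $\varpi_\alpha$. The aim of this paper is to replace all of this by
one application of Stokes' theorem. In doing so we also have to correct the
statement, since \emph{\textup{(M)} is false in the generality in which it is
stated}. Let us describe our results.

Definitions are collected in Sections \ref{groups} and \ref{hyp}. In Section
\ref{stab} we prove the following theorem, which holds in every step.

\begin{teo}\label{main}
Let $S\subset\GG$ be an $H$-minimal hypersurface of class $C^2$ and let
$\Omega\subset S$ be a non-characteristic domain. Assume that some
right-invariant vector field is nowhere tangent to $\Omega$. Then, for every
compactly supported variation $\vartheta_t$ of $\Omega$, the $H$-perimeter has a
local minimum at $t=0$. In particular, if $S$ is of class $C^3$, then $\Omega$
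is stable.
\end{teo}

Central vector fields are both left- and right-invariant, so we obtain:

\begin{cor}\label{central}
Assertion \textup{(M)} holds whenever $X_\alpha$ is central. Thus it holds for
all $\alpha\in I_V$ if $\GG$ has step $2$, and for all $X_\alpha$ in the last
layer if $\GG$ has arbitrary step. It also holds for $X_\alpha$ in any layer,
provided that $\varpi_\beta\equiv0$ for all $X_\beta$ in the higher layers.
\end{cor}

In Section \ref{engel} we show that some such restriction is needed.

\begin{teo}\label{counter}
For every $k\geq3$ there are a $k$-step Carnot group and a $C^\infty$
non-characteristic $H$-minimal hypersurface in it which is unstable, although
$\varpi_\alpha<0$ everywhere for some $X_\alpha$ in the second layer.
\end{teo}

Hence (M) cannot be proved as it stands. It becomes true in all groups and for
all $\alpha$, with less regularity and a stronger conclusion, once $X_\alpha$ is
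replaced by its right-invariant counterpart. We do not claim that (M) fails for
\emph{every} non-central $X_\alpha$ in every group.

The method has well-known antecedents. Extending the horizontal normal by
vertical translations is the standard way of calibrating minimal graphs in the
Heisenberg group; see Cheng, Hwang, Malchiodi and Yang \cite{CHMY} and Ritor\'e
and Rosales \cite{RR}. In that case our proof reduces to this argument. Barone
Adesi, Serra Cassano and Vittone \cite[Theorem 2.1]{BSV}, refining an
unpublished result of Ambrosio, proved a general calibration theorem in which
divergence-free horizontal fields are assumed to be given. Hurtado and Rosales
\cite{HR} obtained the analogue of (M) in Sasakian $3$-manifolds by means of
Jacobi functions. The usefulness of right-invariant derivatives in
left-invariant problems is also familiar; see, for instance, Garofalo \cite{G}.
What we add is the observation that one transversal right-invariant field
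supplies the calibration in any Carnot group, together with the counterexample.
None of the results just quoted is used in the proofs.

\subsection{Carnot groups}\label{groups}
Let $(\GG,\bullet)$ be a connected, simply connected Lie group of dimension $n$
with stratified Lie algebra $\g=H_1\oplus\dots\oplus H_k$, that is,
$[H_1,H_j]=H_{j+1}$ and $H_{k+1}=\{0\}$. Elements of $\g$ are regarded as
left-invariant vector fields. We fix a basis $X_1,\dots,X_n$ adapted to the
layers, with $H:=H_1$ spanned by $X_1,\dots,X_h$, and the metric
$\langle\cdot,\cdot\rangle$ making it orthonormal. The orthogonal projection
onto $H$ is denoted by $\PH$.

Since $\GG$ is nilpotent, the Riemannian volume form $\vol$ is bi-invariant, and
so each $X_i$ is divergence-free. For a horizontal field
$Y=\sum_{i\le h}Y_iX_i$ of class $C^1$ we therefore have
\begin{equation}\label{div}
d(Y\LL\vol)=(\divH Y)\,\vol,\qquad \divH Y:=\sum_{i=1}^hX_iY_i,
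\end{equation}
where $\LL$ denotes contraction. The right-invariant vector fields are those of
the form
\begin{equation}\label{right}
\widetilde V(p):=\frac{d}{ds}\Big|_{s=0}\exp(sV)\bullet p
=(\mathrm{Ad}_{p^{-1}}V)(p),\qquad V\in\g.
\end{equation}

\subsection{Hypersurfaces, measures and variations}\label{hyp}
Let $S\subset\GG$ be an embedded hypersurface of class $C^2$, oriented by a unit
normal $\nu$; for immersed hypersurfaces see Remark \ref{immersed}. Its
$H$-perimeter is $\per:=|\PH\nu|\,\area$, where $\area$ is the Riemannian area.
A point is \emph{characteristic} if $\PH\nu=0$ there. At all other points we set
$\nu_H:=\PH\nu/|\PH\nu|$. For every unit horizontal field $Y$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
(Y\LL\vol)|_S=\langle Y,\nu\rangle\,\area\leq\per,
\qquad\text{with equality where }Y=\nu_H.
\end{equation}
The same holds for any oriented immersed hypersurface.

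The \emph{horizontal mean curvature} is $\MH:=-\divH N|_S$, where $N$ is any
unit horizontal $C^1$ extension of $\nu_H$. The choice of $N$ is immaterial: in
the trace defining $\divH N$, the direction $\nu_H$ contributes
$\frac12\nu_H(|N|^2)=0$, and the horizontal directions orthogonal to $\nu_H$ are
tangent to $S$. We call $S$ \emph{$H$-minimal} if $\MH=0$ at all
non-characteristic points.

Let $\Omega\subset S$ be a non-characteristic domain, possibly unbounded. A
\emph{compactly supported variation} of $\Omega$ is a $C^2$ map
$\vartheta:\,]-\epsilon,\epsilon[\,\times\Omega\to\GG$ such that each
$\vartheta_t:=\vartheta(t,\cdot)$ is an immersion, $\vartheta_0$ is the
inclusion, and $\vartheta_t(p)=p$ for $p$ outside a compact set
$K\subset\Omega$. Fix an open set $U$ with $K\subset U\Subset\Omega$, and let
$A(t)$ be the $H$-perimeter of the immersion $\vartheta_t|_U$. Another choice of
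$U$ changes $A$ by a constant. If $S$ and $\vartheta$ are of class $C^3$, then
$A$ is of class $C^2$ near $0$, because $|\PH\nu|$ is bounded away from zero on
$\overline U$.

\begin{Defi}[{\cite[Definition 6.1]{M}}]
A non-characteristic domain $\Omega$ of an $H$-minimal hypersurface of class
$C^3$ is \emph{stable} if $A''(0)\geq0$ for every compactly supported variation
of class $C^3$.
\end{Defi}

\section{Stability of $H$-minimal hypersurfaces}\label{stab}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\widetilde V$ be nowhere tangent to $\Omega$, and let $\vartheta$, $K$, $U$
be as above. The map $\Phi(s,p):=\exp(sV)\bullet p$ is injective on the compact
set $\{0\}\times\overline U$ and, by transversality, has invertible differential
there. So, for some $\delta>0$, it is a $C^2$ diffeomorphism of
$]-\delta,\delta[\,\times U$ onto an open set $O\subset\GG$. We extend $\nu_H$
to a unit horizontal $C^1$ field $N=\sum_{i\le h}N_iX_i$ on $O$ by keeping its
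components constant along the flow:
\[
N_i(\exp(sV)\bullet p):=\langle\nu_H(p),X_i(p)\rangle .
\]
The fields $X_i$ commute with left translations, so the functions $X_iN_i$ are
constant along the flow as well. Hence
\[
\divH N(\exp(sV)\bullet p)=\divH N(p)=-\MH(p)=0,
\]
and $\omega:=N\LL\vol$ is closed by \eqref{div}.

For small $|t|$ we have $\vartheta_t(U)\subset O$. Since $\vartheta^*\omega$ is
closed, $\partial_t(\vartheta_t^*\omega)$ is the differential of the form
$(\partial_t\LL\vartheta^*\omega)|_{\{t\}\times U}$, which vanishes outside $K$.
By Stokes' theorem, $\int_U\vartheta_t^*\omega$ does not depend on $t$. Now
\eqref{CS} gives
\[
A(t)\;\geq\;\int_U\vartheta_t^*\omega\;=\;\int_U\omega\;=\;A(0).
\]
Thus $A$ has a local minimum at $0$, and $A''(0)\geq0$ in the $C^3$ case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{central}]
If $X_\alpha$ is central, then $\widetilde X_\alpha=X_\alpha$ by \eqref{right}.
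For arbitrary $X_\alpha\in H_j$, the same formula shows that
$\widetilde X_\alpha-X_\alpha$ takes values in
$H_{j+1}\oplus\dots\oplus H_k$, which is orthogonal to $\nu$ if the
corresponding $\varpi_\beta$ vanish. In both cases
$\langle\widetilde X_\alpha,\nu\rangle=\varpi_\alpha|\PH\nu|\neq0$ on every
non-characteristic domain, and Theorem \ref{main} applies.
\end{proof}

\begin{oss}[Graphs]
In exponential coordinates a central $X_\alpha$ equals
$\partial/\partial x_\alpha$, which is transversal to every graph
$x_\alpha=u(x_1,\dots,\widehat{x_\alpha},\dots,x_n)$. So all non-characteristic
domains of an $H$-minimal graph of this kind, with $u$ of class $C^3$, are
stable. This is \cite[Corollary 1.2]{M} for central directions, without the
completeness assumption.
\end{oss}

\begin{oss}[Immersed hypersurfaces]\label{immersed}
If $\imath:\Omega\to\GG$ is only an immersion, then
$\Phi(s,p):=\exp(sV)\bullet\imath(p)$ is a local diffeomorphism, and the local
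forms $N\LL\vol$ pull back to a single closed form on $\R\times\Omega$. The map
$(p,s,q)\mapsto(p,\Phi(s,q))$ is a diffeomorphism near the compact set
$\{(p,0,p):p\in\overline U\}$. Its inverse lifts $\vartheta_t|_U$, for small
$|t|$, to a variation of $\{0\}\times U$ in $\R\times\Omega$ supported in $K$.
The second paragraph of the proof applies to this lift without change.
\end{oss}

\begin{oss}
In \cite{M}, centrality is used tacitly in the proof of Lemma 5.5, where
$X_\alpha$ is interchanged with the horizontal Laplacian and the horizontal
Hessian. This requires $[X_\alpha,X_i]=0$ for $i\leq h$, which is automatic in
step $2$ but not in higher step.
\end{oss}

\section{An example in the Engel group}\label{engel}

This section is devoted to Theorem \ref{counter} and is not needed for the
preceding proofs. As in the Heisenberg examples of \cite{DGN} and \cite{BSV}, we
detect instability along the horizontal lines ruling a graph.

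The Engel group is $\R^4$ with the law
\[
(x,y,z,w)\bullet(x',y',z',w')
=\bigl(x+x',\;y+y',\;z+z'+yx',\;w+w'+zx'+\tfrac12yx'^2\bigr).
\]
We use the left-invariant frame
\[
X_1=\partial_x+y\,\partial_z+z\,\partial_w,\qquad X_2=\partial_y,\qquad
X_3=\partial_z,\qquad X_4=\partial_w .
\]
The non-zero brackets are $[X_2,X_1]=X_3$ and $[X_3,X_1]=X_4$. So $h=2$, the
step is $3$, and $X_3$ spans the second layer.

Consider a smooth graph $y=\psi(x,z,w)$, oriented by the gradient of
$f:=y-\psi$, and set
\[
D_\psi:=\partial_x+\psi\,\partial_z+z\,\partial_w,\qquad F(m):=\sqrt{1+m^2}.
\]
On the graph we have $X_1f=-D_\psi\psi$, $X_2f=1$ and $X_3f=-\psi_z$. In
particular there are no characteristic points. Moreover
$dx\,dz\,dw=\langle X_2,\nu\rangle\,\sigma^3_{\mathcal R}$ as measures, and
$\nu_H=(X_2-mX_1)/F(m)$ with $m=D_\psi\psi$. Extending the components of $\nu_H$
independently of $y$, we get
\begin{equation}\label{graph}
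\sigma_H^{3}=F(m)\,dx\,dz\,dw,\qquad
\MH=D_\psi\bigl(F'(m)\bigr),\qquad
\varpi_3=-\frac{\psi_z}{F(m)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{counter}]
\textbf{Step 1. The hypersurface.} Let $k=3$, set $\rho:=1+x^2$, and let $S$ be
the graph over $\{x>0\}$ of
\[
\phi(x,z,w):=\frac{4x}{\rho}\,z-\frac{6x^2-2}{\rho^2}\,w .
\]
Since $\phi_z=4x/\rho>0$, we have $\varpi_3<0$ on $S$. Introduce global
coordinates $(x,a,b)$ by
\[
w=\rho\,(ax+b),\qquad z=a(1+3x^2)+2bx .
\]
Direct substitution gives
\[
\phi=6ax+2b,\qquad a=\frac z\rho-\frac{2xw}{\rho^2},\qquad
dx\,dz\,dw=\rho^2\,dx\,da\,db .
\]
For fixed $(a,b)$ we have $dw/dx=z$ and $dz/dx=\phi$. So $D:=D_\phi$ is
differentiation in $x$ at fixed $(a,b)$. It follows that $m=D\phi=6a$ and
$Dm=0$, so $S$ is $H$-minimal by \eqref{graph}. We also note that, in the
coordinates $(x,z,w)$, we have $m_z=6/\rho$.

\smallskip
\textbf{Step 2. The 2nd variation.} Let $u(x,z,w)$ be smooth with compact
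support in $\{x>0\}$, and vary $S$ through the graphs of $\phi+tu$. We have
\[
D_{\phi+tu}(\phi+tu)=m+t\,(Du+\phi_zu)+t^2uu_z .
\]
Using \eqref{graph} and integrating by parts in $z$, we find
\begin{align*}
A''(0)&=\int\Bigl(F''(m)\,(Du+\phi_zu)^2+F'(m)\,(u^2)_z\Bigr)\,dx\,dz\,dw\\
&=\int F''(m)\Bigl((Du+\phi_zu)^2-\frac{6}{\rho}\,u^2\Bigr)\,dx\,dz\,dw .
\end{align*}
Choose $u=\rho^{-2}v(x)\chi(a,b)$, with $v\in C_c^\infty(]0,\infty[)$ and
$0\not\equiv\chi\in C_c^\infty(\R^2)$. Since $\phi_z=D(\rho^2)/\rho^2$, we have
$Du+\phi_zu=\rho^{-2}v'\chi$. Therefore
\[
A''(0)=Q(v)\int_{\R^2}F''(6a)\,\chi^2\,da\,db,\qquad
Q(v):=\int_0^\infty\Bigl(\frac{v'^2}{\rho^2}-\frac{6v^2}{\rho^3}\Bigr)\,dx,
\]
and the integral over $\R^2$ is positive.

\smallskip
\textbf{Step 3. A negative direction.} For $v(x)=x$, the substitution
$x=\tan\theta$ gives
\[
Q(x)=\int_0^{\pi/2}\bigl(\cos^2\theta-6\sin^2\theta\cos^2\theta\bigr)\,d\theta
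=\frac\pi4-\frac{3\pi}8=-\frac\pi8 .
\]
Take cut-off functions $\eta_j\in C_c^\infty(]0,\infty[)$ with
$0\leq\eta_j\leq1$, $\eta_j=1$ on $[1/j,j]$, and $|x\eta_j'|\leq C$
independently of $j$. By dominated convergence, $Q(x\eta_j)\to-\pi/8$. So
$A''(0)<0$ for $v=x\eta_j$ with $j$ large, and $S$ is unstable.

\smallskip
\textbf{Step 4. Higher step.} For $k>3$, set $w_0:=w$, add coordinates
$w_1,\dots,w_{k-3}$ and fields $X_{4+j}:=\partial_{w_j}$, and add
$\sum_{j=1}^{k-3}w_{j-1}\partial_{w_j}$ to both $X_1$ and $D_\psi$. This gives
the model filiform group of step $k$. Keep the same $\phi$, and complete
$(x,a,b)$ by the coordinates $c_j$, where $c_j$ is the value of $w_j$ at $x=0$
on the integral curve of $D$ through the given point. Then $D$ is again
differentiation in $x$. Since $w_j-c_j$ depends only on
$x,a,b,c_1,\dots,c_{j-1}$, the Jacobian is still $\rho^2$. Steps 1--3 now apply
unchanged, with $\chi$ a compactly supported function of
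$(a,b,c_1,\dots,c_{k-3})$.
\end{proof}

\begin{oss}
In the Engel group the right-invariant counterpart of $X_3$ is
$\widetilde X_3=\partial_z+x\,\partial_w$, and
$\widetilde X_3(y-\phi)=2x(x^2-3)/\rho^2$. Thus $X_3$ is everywhere transversal
to $S$, whereas $\widetilde X_3$ is tangent to $S$ along $x=\sqrt3$, in
agreement with Theorem \ref{main}.
\end{oss}

\end{document}
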